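\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Nonlocal logistic equations with a sanctuary]{
A Short Proof of Existence and Two-Scale Blow-Up for Nonlocal Logistic
Equations with a Sanctuary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galise and Kitano recently found the exact range of $\mu$ for which the
Dirichlet problem for $Iu+\mu u=k(x)u^p$ has a positive solution, where $I$ is
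a uniformly elliptic nonlocal Isaacs operator and $k\geq0$ may vanish on a
sanctuary $\Omega_0$.  They also proved uniqueness and determined the profiles
at both ends of that range, including a blow-up on two scales.  We give a short
proof of all these results under the same hypotheses.  It is built on one
integral inequality, valid at a maximum point of the difference of two
functions.  This inequality yields the comparison principle, an a priori bound
which makes the construction of a supersolution unnecessary, and a direct
$O(\lambda(\Omega_0)-\mu)$ estimate of the $L^1$ distance from the normalized
solution to the multiples of the principal eigenfunction of $\Omega_0$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the nonlocal logistic problem
\begin{equation}\label{e1}
\left\{
\begin{aligned}
    Iu+\mu u&=k(x)u^p&&\text{in }\Omega,\\
    u&=0&&\text{in }\R^n\setminus\Omega.
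\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain of class $C^2$, $p>1$,
$\mu\in\R$, and $k\in C(\overline\Omega)$ satisfies $k\geq0$, $k\not\equiv0$.
The diffusion is an Isaacs operator over nonempty index sets $A$ and $B$,
\begin{gather*}
Iu(x)=\inf_{a\in A}\sup_{b\in B}\int_{\R^n}\delta(u,x,y)K_{a,b}(y)\,dy,\\
\delta(u,x,y)=u(x+y)+u(x-y)-2u(x).
\end{gather*}
We always assume that the kernels are measurable and symmetric and that
\begin{equation*}\tag{H1}\label{H1}
\lambda|y|^{-n-2s}\leq K_{a,b}(y)\leq\Lambda|y|^{-n-2s}
\end{equation*}
for some fixed $s\in(0,1)$ and $0<\lambda\leq\Lambda$.  Solutions are viscosity
solutions that are continuous on $\R^n$, and ``positive'' means positive in
$\Omega$.

Two kinds of coefficient are considered.  Either there is no sanctuary,
\begin{equation*}\tag{K1}\label{K1}
    k>0\quad\text{in }\Omega,
\end{equation*}
or there is a $C^2$ domain $\Omega_0\subsetneq\Omega$, whose boundary may meet
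$\partial\Omega$, with
\begin{equation*}\tag{K2}\label{K2}
    k=0\quad\text{on }\overline{\Omega_0}\cap\Omega,
    \qquad k>0\quad\text{in }\Omega\setminus\overline{\Omega_0}.
\end{equation*}
Let $\lambda(D)$ be the positive principal half-eigenvalue of $I$ in a bounded
$C^2$ domain $D$, and let $\phi(\cdot,D)$ be its positive eigenfunction with
maximum $1$.  We abbreviate
\[
\lambda_1=\lambda(\Omega),\quad \phi_1=\phi(\cdot,\Omega),\qquad
\lambda_0=\lambda(\Omega_0),\quad \phi_0=\phi(\cdot,\Omega_0).
\]
In case \eqref{K1} we put $\Omega_0=\emptyset$, $\lambda_0=\infty$ and
$\phi_0=0$.

The following three theorems are due to Galise and Kitano
\cite[Theorems~1.1--1.3]{GK}.  Our purpose is to prove them more simply.  The
first identifies the admissible parameters.

\begin{thm}\label{thm-existence}
Assume \eqref{K1} or \eqref{K2}.  Problem \eqref{e1} has exactly one positive
solution $u_\mu$ when $\lambda_1<\mu<\lambda_0$, and none for any other $\mu$.
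\end{thm}

Write $M_\mu=\max u_\mu$.  The second theorem describes how the solutions
branch off from zero.

\begin{thm}\label{thm-lower}
Assume \eqref{K1} or \eqref{K2}, and let $\mu\downarrow\lambda_1$.  Then
$M_\mu\to0$, and $u_\mu/M_\mu\to\phi_1$ uniformly in $\R^n$.
\end{thm}

The third shows that the blow-up has one rate in the sanctuary and another
outside it.

\begin{thm}\label{thm-upper}
Assume \eqref{K2}, and let $\mu\uparrow\lambda_0$.  Then
\begin{enumerate}
\item[(a)] $u_\mu/M_\mu\to\phi_0$ uniformly in $\R^n$;
\item[(b)] $u_\mu\to+\infty$ locally uniformly in $\Omega$;
\item[(c)] $I\phi_0$ is continuous and positive in
$\Omega\setminus\overline{\Omega_0}$, and
\[
\frac{u_\mu}{M_\mu^{1/p}}\longrightarrow
\left(\frac{I\phi_0}{k}\right)^{1/p}
\quad\text{locally uniformly in }\Omega\setminus\overline{\Omega_0}.
\]
\end{enumerate}
\end{thm}

The proof in \cite{GK} works with semicontinuous functions.  It extends the
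Caffarelli--Silvestre difference theorem to equations with a zeroth-order term,
and it carries out Perron's method without properness.  A supersolution is
pasted together from a boundary barrier and the eigenfunction of a larger
domain, which calls for the continuity of $\lambda(D)$ in $D$.  Comparison
comes from a minimum principle on sets of small measure and the strong maximum
principle.  The profile (a) comes from interior H\"older estimates, stability,
and the local maximum principle.

We replace these steps by a single inequality, Lemma~\ref{lem-contact}, applied
to continuous functions only.  The main observation is that when a multiple of
one function is raised until it meets another, this inequality bounds the
$L^1$ norm of the remaining gap, \emph{even if the graphs meet only at the
boundary} (Lemma~\ref{lem-sweep}).  Uniqueness and nonexistence follow in a few
lines.  So does the estimate
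\begin{equation}\label{eq-main}
\frac{u_\mu}{M_\mu}\geq\sigma_\mu\phi_0,\qquad
\int_\Omega\Bigl(\frac{u_\mu}{M_\mu}-\sigma_\mu\phi_0\Bigr)
\leq C(\lambda_0-\mu)
\end{equation}
for some $\sigma_\mu\in[0,1]$, which identifies the profile without any
regularity theory.  A lemma excluding concentration turns $L^1$ convergence
into uniform convergence.  The same lemma gives an a priori bound for
subsolutions, and existence then follows from Schauder's fixed point theorem.

We use no result of \cite{GK}.  We quote three standard facts, none of which
involves $k$ or the logistic term: the original difference theorem, the
solvability and H\"older estimate for $-Iu=f$ with a given $f$, and the
principal eigenpair that appears in the statements.  Of these, only the
solvability of $-Iu=f$ is not already quoted in \cite{GK}, and it is an
ingredient in the construction of the eigenpair in \cite{QSX}.

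Let us recall the earlier work on the problem.  For the Laplacian, the existence
interval in the presence of a sanctuary goes back to Ouyang \cite{Ou} and del
Pino \cite{dP}, and the blow-up was analyzed by Du--Huang \cite{DH}.
Birindelli--Galise--Leoni \cite{BGL} treated fully nonlinear second-order
operators.  For integrable kernels, see Garc\'ia-Meli\'an--Rossi \cite{GR},
where the scale $M_\mu^{1/p}$ already occurs, and Coville \cite{Co}.  For the
fractional Laplacian, the existence interval was obtained by Klimsiak
\cite{Kl}.  Further references can be found in \cite{GK}, which contains the
only earlier proof of the three theorems that we know of.

Several of our devices are borrowed.  Testing with a constant at a global
extremum is the usual proof of the nonlocal strong maximum principle; compare
\cite[Lemma~3.3]{CS} and \cite[Section~2.2]{GK}.  The localization by a bump
function in Lemmas~\ref{lem-contact} and~\ref{lem-spike} follows the idea of
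Silvestre's growth lemma \cite{Si}.  Sweeping by multiples is classical
\cite{BNV}, and Birindelli--Demengel \cite{BD} approach the critical multiple
from the side where the ordering fails, as we do.  The divergence of the
exterior integral of the kernel at the boundary is exploited by
Barles--Chasseigne--Imbert \cite{BCI}.  Finally, the first step of
Proposition~\ref{prop-bound} and the deduction of (b) and (c) from (a) are the
paraboloid arguments of \cite[Section~4]{GK}, shortened by means of
Lemma~\ref{lem-contact}.

Section~\ref{s2} contains the quoted facts, the basic inequality and its
consequences.  Theorem~\ref{thm-existence} is proved in Section~\ref{s3}, and
Theorems~\ref{thm-lower} and~\ref{thm-upper} in Section~\ref{s4}.

\section{Preliminaries and the contact inequality}\label{s2}

\subsection{Viscosity framework and quoted results}
Let $C_b$ be the space of bounded continuous functions on $\R^n$, and let
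$C_0(D)$ consist of those that vanish outside $D$.  The supremum norm is
denoted by $\|\cdot\|$.  The maximal operator
\[
\M^+u(x)=\int_{\R^n}
\frac{\Lambda\delta(u,x,y)^+-\lambda\delta(u,x,y)^-}{|y|^{n+2s}}\,dy
\]
satisfies $Iu(x)-Iv(x)\leq\M^+(u-v)(x)$ whenever $u$ and $v$ are bounded and
$C^2$ near $x$.

Let $D$ be open, $u\in C_b$ and $f\in C(D)$.  The inequality $Iu\geq f$ in $D$
has the following meaning.  If a $C^2$ function $\zeta$ touches $u$ from above
at $x$ in a neighborhood $V\Subset D$ of $x$, then the function $Z$ equal to
$\zeta$ in $V$ and to $u$ elsewhere satisfies $IZ(x)\geq f(x)$.  The reverse
inequality, and inequalities for $\M^+$, are defined in the same way.  It is
immediate from the definition that pointwise inequalities for functions that
are $C^2$ in $D$ hold in this sense, that inequalities may be multiplied by
positive constants, and that
\begin{equation}\label{eq-add}
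-Iv\geq g\quad\Longrightarrow\quad -I(v+\psi)\geq g-\sup\M^+\psi
\end{equation}
when $\psi$ is bounded and $C^2$ with bounded second derivatives.  A
\emph{subsolution} (\emph{supersolution}) of \eqref{e1} is a nonnegative
$u\in C_0(\Omega)$ with $Iu+\mu u\geq ku^p$ (respectively $\leq$) in $\Omega$.

Here are the three results that we quote.  The first is
\cite[Lemma~5.8 and Theorem~5.9]{CS}.

\begin{prop}[Difference theorem]\label{prop-difference}
If $u,v\in C_b$ and $f,g\in C(D)$ satisfy $-Iu\leq f$ and $-Iv\geq g$ in an
open set $D$, then $-\M^+(u-v)\leq f-g$ in $D$.
\end{prop}

For the existence part of the second, see \cite[Section~5.1]{Mou} or
\cite[Section~3.2]{FR}; the estimate is \cite[Corollary~3.3.8]{FR}.

\begin{prop}[Dirichlet problem]\label{prop-dirichlet}
For each $f\in C(\overline\Omega)$ there is a unique $Gf\in C_0(\Omega)$ with
$-I(Gf)=f$ in $\Omega$.  Moreover,
$\|Gf\|_{C^\beta(\R^n)}\leq C(\|Gf\|+\|f\|)$, with $\beta\in(0,1)$ and $C$
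independent of $f$.
\end{prop}

The number $\lambda(D)$ is the supremum of those $\eta$ for which
$Iv+\eta v\leq0$ in $D$ has a bounded solution $v\geq0$ that is continuous on
$\overline D$ and positive in $D$.  The third result is
\cite[Theorems~1.1 and~1.2]{QSX}, together with the remark following those
theorems, which covers all $s\in(0,1)$ in the absence of a drift.

\begin{prop}[Principal eigenfunction]\label{prop-eigen}
In a bounded $C^2$ domain $D$ there is exactly one
$\phi=\phi(\cdot,D)\in C_0(D)$ with $\|\phi\|=1$ such that $\phi>0$ and
$-I\phi=\lambda(D)\phi$ in $D$.
\end{prop}

\subsection{The contact inequality}
Put $J(y)=2\lambda|y|^{-n-2s}$.  Since $\Omega$ is bounded, we can fix $c_*>0$
such that, for all $x\in\Omega$,
\begin{equation}\label{eq-cstar}
J(x-y)\geq c_*\quad\text{for }y\in\Omega,
\qquad
\int_{\R^n\setminus\Omega}J(x-y)\,dy\geq c_*.
\end{equation}
Fix also $\chi\in C^\infty(\R^n;[0,1])$ with $\chi(0)=0$ and $\chi=1$ outside
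$B_1$, and put $C_*=\|\M^+\chi\|$.

\begin{lem}[Contact inequality]\label{lem-contact}
Let $u,v,f,g,D$ be as in Proposition~\ref{prop-difference}, and let $w=u-v$.
\begin{enumerate}
\item[(i)] If $x\in D$ and $w(x)=\sup_{\R^n}w$, then
\[
\int_{\R^n}\bigl(w(x)-w(y)\bigr)J(x-y)\,dy\leq f(x)-g(x).
\]
\item[(ii)] Let $z\in\R^n$, $r>0$ and $\omega\geq\sup_{\R^n}w-w(z)$.  There is
$x\in B_r(z)$ such that $w(x)\geq w(z)$ and, provided that $x\in D$,
\[
\int_{\R^n}\bigl(w(z)-w(y)\bigr)^+J(x-y)\,dy
\leq f(x)-g(x)+C_*\omega r^{-2s}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) The constant $w(x)$ touches $w$ from above in a small ball $B_\rho(x)$.
The corresponding function $Z$ has nonpositive second differences at $x$, so
Proposition~\ref{prop-difference} gives
\[
\int_{\R^n\setminus B_\rho(x)}\bigl(w(x)-w(y)\bigr)J(x-y)\,dy
=-\M^+Z(x)\leq f(x)-g(x).
\]
Let $\rho\downarrow0$ and use monotone convergence.

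(ii) Let $\psi(y)=\omega\chi((y-z)/r)$, so that
$\M^+\psi\leq C_*\omega r^{-2s}$ by scaling.  The function $\widehat w=w-\psi$
equals $w(z)$ at $z$ and is at most $w(z)$ outside $B_r(z)$.  It therefore
attains its supremum at some $x\in B_r(z)$.  Since $\widehat w\leq w$, we have
$w(x)\geq w(z)$ and $\widehat w(x)-\widehat w(y)\geq(w(z)-w(y))^+$ for all $y$.
Now apply (i) to $u$ and $v+\psi$, using \eqref{eq-add}.
\end{proof}

Suppose that $D=\Omega$ and $u,v\in C_0(\Omega)$.  Keeping only the integral
over $\R^n\setminus\Omega$ in (i), we get
\begin{equation}\label{eq-max}
c_*(u-v)(x)\leq f(x)-g(x)
\quad\text{if $u-v$ has a positive maximum at $x$}.
\end{equation}
The pair $(\phi_1,0)$ shows that $\lambda_1\geq c_*>0$.  The pair $(Gf,Gg)$
shows that $c_*\|Gf-Gg\|\leq\|f-g\|$.  As $G0=0$,
Proposition~\ref{prop-dirichlet} and the Arzel\`a--Ascoli theorem imply that
\emph{$G:C(\overline\Omega)\to C_0(\Omega)$ is continuous and maps bounded sets
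to relatively compact sets}.

\subsection{Sweeping, comparison and rigidity}
In the next lemma the point $x$ is allowed to lie on $\partial D$.  This is why
no boundary layer and no Hopf lemma are needed.

\begin{lem}[Sweeping]\label{lem-sweep}
Let $D\subset\Omega$ be open, and let $u\in C_0(D)$ and $v\in C_0(\Omega)$ be
nonnegative, with $u\not\equiv0$.  Suppose that $-Iu\leq f$ and $-Iv\geq g$ in
$D$, where $f,g\in C(\overline D)$.  Put $\sigma=\max\{t\geq0:tu\leq v\}$.  Then
there is $x\in\overline D$ such that $v(x)=\sigma u(x)$ and
\[
c_*\int_\Omega(v-\sigma u)\leq\sigma f(x)-g(x).
\]
\end{lem}
\begin{proof}
For $t>\sigma$, the maximum $m_t$ of $tu-v$ satisfies
$0<m_t\leq(t-\sigma)\|u\|$.  It is attained at a point $x_t\in D$, because
$tu-v\leq0$ outside $D$.  By Lemma~\ref{lem-contact}(i) and \eqref{eq-cstar},
\[
c_*\int_\Omega(m_t+v-tu)\leq tf(x_t)-g(x_t).
\]
Let $t\downarrow\sigma$ along a sequence for which $x_t$ converges.
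\end{proof}

\begin{lem}[Comparison]\label{lem-comparison}
If $u$ is a subsolution and $v$ is a positive supersolution of \eqref{e1}, then
$u\leq v$.
\end{lem}
\begin{proof}
If not, Lemma~\ref{lem-sweep} applies with $D=\Omega$, $f=\mu u-ku^p$,
$g=\mu v-kv^p$, and $\sigma<1$.  Wherever $v=\sigma u$, we have
\[
\sigma f-g=(\sigma^p-\sigma)ku^p\leq0.
\]
Hence $v\equiv\sigma u$.  In particular $\sigma>0$ and $u>0$ in $\Omega$.  Every
point of $\Omega$ now maximizes $\sigma u-v$, so $\sigma f-g\geq0$ in $\Omega$
by Lemma~\ref{lem-contact}(i).  This is false where $k>0$.
\end{proof}

\begin{lem}[Quantitative rigidity]\label{lem-rigidity}
Let $D\subset\Omega$ be a $C^2$ domain and $\eta\in\R$.  If $v\in C_0(\Omega)$
is nonnegative and $-Iv\geq\eta v$ in $D$, then there are $\sigma\geq0$ and
$x\in\overline D$ such that
\[
v\geq\sigma\phi(\cdot,D),\qquad
c_*\int_\Omega\bigl(v-\sigma\phi(\cdot,D)\bigr)\leq(\lambda(D)-\eta)\,v(x).
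\]
\end{lem}
\begin{proof}
Take $u=\phi(\cdot,D)$, $f=\lambda(D)u$ and $g=\eta v$ in
Lemma~\ref{lem-sweep}.
\end{proof}

\subsection{Absence of concentration}
For a measurable set $E$ and a point $z$, let
\[
\Theta(E,z)=\liminf_{r\downarrow0}r^{-n}|E\cap B_r(z)|.
\]

\begin{lem}[No concentration]\label{lem-spike}
Let $v_j,W_j\in C_0(\Omega)$ be nonnegative.  Suppose that $-Iv_j\leq L$ in
$\Omega$ for some constant $L$, and that $W_j$ converges uniformly.  Let
$v_j-W_j$ attain its maximum $m_j\geq0$ at $z_j$, and suppose that $z_j\to z$.
If
\[
\int_E(v_j-W_j)^+\longrightarrow0
\]
for some set $E$ with $\Theta(E,z)>0$, then $m_j\to0$.
\end{lem}
\begin{proof}
Suppose that $m_j\geq m>0$ along a subsequence.  Fix $r>0$ and
$\eps\in(0,m/4)$, and choose $\psi\in C_c^\infty(\R^n)$, independent of $r$,
with $\|W_j-\psi\|\leq\eps$ for all large $j$.  Then $w_j=v_j-\psi$ satisfies
\[
m_j-\eps\leq w_j(z_j)\leq\sup w_j\leq m_j+\eps.
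\]
Apply Lemma~\ref{lem-contact}(ii) to the pair $(v_j,\psi)$ at $z_j$, with
$D=\Omega$ and $\omega=2\eps$.  The resulting point $x_j\in B_r(z_j)$ belongs to
$\Omega$, since $v_j(x_j)\geq w_j(z_j)+\psi(x_j)\geq m-2\eps>0$.  For
$y\in B_r(z)$ and large $j$, we have $|x_j-y|\leq3r$ and
\[
w_j(z_j)-w_j(y)\geq\frac m2-(v_j-W_j)^+(y).
\]
Restricting the integral to $E\cap B_r(z)$ and letting $j\to\infty$, we obtain
\[
\lambda m\,(3r)^{-n-2s}|E\cap B_r(z)|\leq L+\|I\psi\|+2C_*\eps r^{-2s}.
\]
Multiply by $r^{2s}$ and let $r\downarrow0$.  This gives
$3^{-n-2s}\lambda m\,\Theta(E,z)\leq2C_*\eps$, which is false for small $\eps$.
\end{proof}

\section{Existence, uniqueness and nonexistence}\label{s3}

\subsection{An a priori bound}
The following bound takes the place of a supersolution.

\begin{prop}[Bound for subsolutions]\label{prop-bound}
Let $0<\mu<\lambda_0$ and $\theta>0$.  The nonnegative functions
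$u\in C_0(\Omega)$ with $Iu+\mu u\geq\theta ku^p$ in $\Omega$ are uniformly
bounded.
\end{prop}
\begin{proof}
Suppose that $M_j=\|u_j\|\to\infty$ for a sequence $u_j$ of such functions.
Then $v_j=u_j/M_j$ satisfies
\[
-Iv_j\leq\mu v_j-\theta M_j^{p-1}kv_j^p\leq\mu\quad\text{in }\Omega.
\]
Let $E=\R^n\setminus\overline{\Omega_0}$.  If
$\overline{B_r(z)}\subset\Omega\cap E$, then Lemma~\ref{lem-contact}(ii) for
the pair $(v_j,0)$, with $\omega=1$, gives
\[
\theta M_j^{p-1}\Bigl(\min_{\overline{B_r(z)}}k\Bigr)v_j(z)^p
\leq\mu+C_*r^{-2s}.
\]
Since $v_j=0$ outside $\Omega$, it follows that $v_j\to0$ pointwise in $E$, and
hence in $L^1(E)$.

Because $\Omega_0$ is of class $C^2$, we have $\Theta(E,x)>0$ for every
$x\notin\Omega_0$.  Consequently
\[
\kappa(x)=\int_EJ(x-y)\,dy
\]
is infinite outside $\Omega_0$.  By Fatou's lemma $\kappa$ is lower
semicontinuous, so $\{\kappa\leq\mu\}$ is a compact, possibly empty, subset of
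$\Omega_0$.  Fix $\eps>0$ so small that
\begin{equation}\label{eq-eps}
(\lambda_0-\mu)\phi_0>\mu\eps\quad\text{on }\{\kappa\leq\mu\}.
\end{equation}

Let $\tau_j\in[(1+\eps)^{-1},\eps^{-1}]$ be the maximum of $v_j/(\phi_0+\eps)$,
attained at $z_j\in\Omega$.  Then $v_j-\tau_j\phi_0$ attains its maximum
$\tau_j\eps$ at $z_j$.  Along a subsequence, $\tau_j\to\tau>0$ and $z_j\to z$.
If $z\notin\Omega_0$, then Lemma~\ref{lem-spike} with $W_j=\tau_j\phi_0$ gives
$\tau\eps=0$, which is impossible.  This completes the proof in case
\eqref{K1}.

It remains to exclude $z\in\Omega_0$.  In that case
Lemma~\ref{lem-contact}(i) applies to $(v_j,\tau_j\phi_0)$ in $D=\Omega_0$ for
large $j$, and gives
\begin{align*}
\int_E\bigl(\tau_j\eps-v_j(y)\bigr)J(z_j-y)\,dy
&\leq\mu v_j(z_j)-\lambda_0\tau_j\phi_0(z_j)\\
&=\tau_j\bigl(\mu\eps-(\lambda_0-\mu)\phi_0(z_j)\bigr).
\end{align*}
The integrand is nonnegative, so Fatou's lemma yields
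\[
\eps\kappa(z)+(\lambda_0-\mu)\phi_0(z)\leq\mu\eps.
\]
This forces $\kappa(z)\leq\mu$ and then contradicts \eqref{eq-eps}.
\end{proof}

\subsection{The existence interval}
\begin{proof}[Proof of Theorem~\ref{thm-existence}]
Uniqueness follows from Lemma~\ref{lem-comparison}.

If $\mu\leq\lambda_1$, then $t\phi_1$ is a positive supersolution for every
$t>0$.  By Lemma~\ref{lem-comparison}, the only nonnegative solution is $0$.

Next assume \eqref{K2}, and let $v\in C_0(\Omega)$ be positive with
$-Iv=\mu v$ in $\Omega_0$.  Apply Lemma~\ref{lem-rigidity} with $D=\Omega_0$ and
$\eta=\mu$.  The integral there is positive, since $v>0=\phi_0$ on
$\Omega\setminus\Omega_0$.  Hence $\mu<\lambda_0$.  This rules out positive
solutions for $\mu\geq\lambda_0$.  Taking $v=\phi_1$, it also shows that
$\lambda_1<\lambda_0$.

Finally, let $\lambda_1<\mu<\lambda_0$.  Put $\underline u=c\phi_1$, with $c>0$
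so small that
\begin{equation}\label{eq-sub}
\lambda_1\underline u\leq\mu\underline u-k\underline u^{\,p}
\quad\text{in }\Omega.
\end{equation}
For $N\geq c$ and $u\in C_0(\Omega)$, write
$\widetilde u=\min\{\max\{u,\underline u\},N\}$.  The map
$u\mapsto G(\mu\widetilde u-k\widetilde u^{\,p})$ is continuous on
$C_0(\Omega)$ and has relatively compact range.  By Schauder's theorem it has a
fixed point $u$, that is,
\[
-Iu=\mu\widetilde u-k\widetilde u^{\,p}\quad\text{in }\Omega.
\]
At a positive maximum of $\underline u-u$ we would have
$\widetilde u=\underline u$, and \eqref{eq-max} would contradict
\eqref{eq-sub}.  Thus $u\geq\underline u$ and $\widetilde u=\min\{u,N\}$.

Since $-Iu\leq\mu N$, another use of \eqref{eq-max} gives
$c_*\|u\|\leq\mu N$.  As $c_*\leq\lambda_1<\mu$, it follows that
$(c_*/\mu)u\leq\widetilde u\leq u$, and so
\[
Iu+\mu u\geq(c_*/\mu)^pku^p\quad\text{in }\Omega.
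\]
By Proposition~\ref{prop-bound}, $\|u\|$ has a bound independent of $N$.  If $N$
exceeds this bound, then $\widetilde u=u$, and $u$ is a positive solution of
\eqref{e1}.
\end{proof}

\section{Behavior at the endpoints}\label{s4}
From now on $v_\mu=u_\mu/M_\mu$.  Since $u_\mu$ is a subsolution for every
larger parameter, Lemma~\ref{lem-comparison} shows that $u_\mu$ is
nondecreasing in $\mu$.

\subsection{Convergence to a principal eigenfunction}
One lemma gives the normalized profile at both endpoints.

\begin{lem}[Stability of the eigenfunction]\label{lem-profile}
Let $D\subset\Omega$ be a $C^2$ domain, and let $v_j\in C_0(\Omega)$ be
nonnegative with $\|v_j\|=1$.  Suppose that
\[
-Iv_j\leq L\quad\text{in }\Omega,\qquad
-Iv_j\geq(\lambda(D)-\eps_j)v_j\quad\text{in }D,
\]
where $L$ is a constant and $0\leq\eps_j\to0$.  Then $v_j\to\phi(\cdot,D)$
uniformly in $\R^n$.
\end{lem}
\begin{proof}
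Write $\phi=\phi(\cdot,D)$.  Lemma~\ref{lem-rigidity} provides
$\sigma_j\in[0,1]$ with
\[
v_j\geq\sigma_j\phi,\qquad c_*\int_\Omega(v_j-\sigma_j\phi)\leq\eps_j.
\]
Any subsequence has a further subsequence along which the numbers $\sigma_j$
converge, and so do maximum points $z_j\in\overline\Omega$ of
$v_j-\sigma_j\phi$.  Along it, Lemma~\ref{lem-spike} with $W_j=\sigma_j\phi$ and
$E=\R^n$ gives $\|v_j-\sigma_j\phi\|\to0$.  Since $\|v_j\|=\|\phi\|=1$, we must
have $\sigma_j\to1$.
\end{proof}

\subsection{The two endpoints}
\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $\mu_j\downarrow\lambda_1$.  The functions $u_j=u_{\mu_j}$ decrease and
satisfy $u_j=G(\mu_ju_j-ku_j^p)$.  By the compactness and continuity of $G$,
they converge uniformly to a nonnegative solution of \eqref{e1} with
$\mu=\lambda_1$.  We saw above that such a solution is $0$.  Hence
$M_{\mu_j}\to0$.  Since $-Iv_\mu=(\mu-ku_\mu^{p-1})v_\mu$ in $\Omega$,
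Lemma~\ref{lem-profile} applies with $D=\Omega$, $L=\sup_j\mu_j$ and
$\eps_j=\|k\|M_{\mu_j}^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
(a) We have $-Iv_\mu\leq\lambda_0$ in $\Omega$ and $-Iv_\mu=\mu v_\mu$ in
$\Omega_0$.  Lemma~\ref{lem-profile} with $D=\Omega_0$ therefore gives
\[
e_\mu:=\|v_\mu-\phi_0\|\longrightarrow0.
\]

(b) At a fixed point of $\Omega\setminus\Omega_0$, the value of $u_\mu$ is
positive, nondecreasing in $\mu$, and at most $e_\mu M_\mu$.  Hence
$M_\mu\to\infty$, and (a) implies that $\int_\Omega u_\mu\to\infty$.

Let $Q\subset\Omega$ be compact, $r=\dist(Q,\partial\Omega)$, $z\in Q$ and
$t=u_\mu(z)$.  Apply Lemma~\ref{lem-contact}(ii) to the pair $(0,u_\mu)$ with
$\omega=t$.  The resulting point $x\in\Omega$ has $u_\mu(x)\leq t$, so
\[
c_*\int_\Omega(u_\mu-t)\leq\|k\|t^p+C_*r^{-2s}t.
\]
Since $\int_\Omega u_\mu\to\infty$, this forces $\min_Qu_\mu\to\infty$.

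(c) Let $U=\Omega\setminus\overline{\Omega_0}$.  As $\phi_0$ vanishes in $U$,
the function $h=I\phi_0$ is defined pointwise there, and
\[
h(x)=2\inf_{a\in A}\sup_{b\in B}\int_{\R^n}\phi_0(x+y)K_{a,b}(y)\,dy>0.
\]
If $x,x'\in U$ are at distance at least $d$ from $\Omega_0$, then
\[
|h(x)-h(x')|\leq2\Lambda\int_{|y|\geq d}
\frac{|\phi_0(x+y)-\phi_0(x'+y)|}{|y|^{n+2s}}\,dy,
\]
so $h$ is continuous in $U$.  Put $q_\mu=u_\mu/M_\mu^{1/p}$.  In $U$ we have
\[
-Iv_\mu=\mu v_\mu-kq_\mu^p,\qquad -I\phi_0=-h,\qquad 0\leq v_\mu\leq e_\mu.
\]

Let $Q\subset U$ be compact, and let $r>0$ be so small that the closed
$r$-neighborhood $Q_r$ of $Q$ lies in $U$.  For $z\in Q$, apply
Lemma~\ref{lem-contact}(ii) in $D=U$, with $\omega=2e_\mu$, to each of the pairs
$(v_\mu,\phi_0)$ and $(\phi_0,v_\mu)$, and discard the nonnegative integrals.
We obtain points $x_+,x_-\in B_r(z)$ with
$v_\mu(x_-)\leq v_\mu(z)\leq v_\mu(x_+)$ and
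\[
\pm(kq_\mu^p-h)(x_\pm)\leq(\lambda_0+2C_*r^{-2s})e_\mu.
\]
Since $q_\mu$ is a positive multiple of $v_\mu$, it follows that
\[
\inf_{B_r(z)}\frac hk-\rho_\mu\leq q_\mu(z)^p\leq\sup_{B_r(z)}\frac hk+\rho_\mu,
\qquad
\rho_\mu=\frac{(\lambda_0+2C_*r^{-2s})e_\mu}{\min_{Q_r}k}.
\]
Let $\mu\uparrow\lambda_0$ and then $r\downarrow0$.  Because $h/k$ is uniformly
continuous near $Q$, we conclude that $q_\mu^p\to h/k$ uniformly on $Q$.  Taking
$p$th roots proves (c).
\end{proof}

\begin{rem}
Estimate \eqref{eq-main} is Lemma~\ref{lem-rigidity} with $D=\Omega_0$ and
$v=v_\mu$.  It gives $c_*\int_Uu_\mu\leq(\lambda_0-\mu)M_\mu$, whereas (c) gives
$\int_Uu_\mu\geq cM_\mu^{1/p}$ for some $c>0$ and all $\mu$ near $\lambda_0$.
The proof thus also yields the lower bound
\[
\liminf_{\mu\uparrow\lambda_0}\,(\lambda_0-\mu)^{p/(p-1)}M_\mu>0
\]
on the blow-up rate.
\end{rem}

\end{document}
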